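\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\M}{\mathrm M}
\newcommand{\U}{\mathrm U}
\newcommand{\NST}{N_{\mathrm{ST},2}}
\newcommand{\qi}{\mathbf i}
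\newcommand{\qj}{\mathbf j}
\newcommand{\qr}{\mathbf r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Fields realizing all genus 2 Sato--Tate groups]{The number fields over which all genus 2 Sato--Tate groups are realized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e and Guitart answered a question of Serre by finding a number field of degree $64$ over which all $52$ Sato--Tate groups of abelian surfaces occur. For each of these groups and each number field, we give a necessary and sufficient condition for the group to occur over the field. We deduce that a field realizing all $52$ groups has degree divisible by $8$, and that exactly $50$ fields of degree $8$ do so, among them $\Q(\sqrt{-1},\sqrt5,\sqrt6)$. We also show that Serre's question has a negative answer for Jacobians: principally polarized abelian surfaces over one number field realize at most $50$ of the groups, and this bound is attained.
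\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of complex multiplication (CM) tells us over which number fields $k$ each of the three Sato--Tate groups of elliptic curves occurs. The group $\mathrm{SU}(2)$ always does. The group $\U(1)$ does when $k$ contains the Hilbert class field of an imaginary quadratic field, and its normalizer does when $k$ contains a singular modulus but not the corresponding CM field. The smallest fields realizing all three groups are therefore the nine imaginary quadratic fields of class number $1$.

For abelian surfaces there are $52$ groups, by the classification of Fit\'e, Kedlaya, Rotger, and Sutherland \cite{FKRS12}, and each arises from a Jacobian over some number field. Write $\NST(k)$ for the number of groups that occur over $k$. Serre asked whether $\NST(k)$ can equal $52$. Fit\'e and Guitart \cite[Thm.~1.6]{FG18} proved that it does for the field of degree $64$
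$$
k_0=\Q(\sqrt{-40},\sqrt{-51},\sqrt{-163},\sqrt{-67},\sqrt{19\cdot43},\sqrt{-57}).
$$
We know of no later improvement (cf.\ \cite[\S1.2]{FKS25}). Since component groups can shrink under base change, a field may fail to realize all the groups by being too large as well as by being too small.

\begin{question}\label{q}
Which number fields $k$ satisfy $\NST(k)=52$, and what is their least degree? Can the $52$ surfaces be taken to be Jacobians?
\end{question}

\textbf{Main results.} We answer all parts of Question~\ref{q}, beginning with the degree.

\begin{theorem}\label{thm:degree}
If $\NST(k)=52$, then $8$ divides $[k:\Q]$. Exactly $50$ fields of degree $8$ satisfy $\NST(k)=52$. They are listed in Table~\ref{table:fields}, and one of them is
$$
\Q(\sqrt{-1},\sqrt5,\sqrt6).
$$
For each $n\geq2$ there are infinitely many such fields of degree $8n$.
\end{theorem}

This follows from a characterization valid in every degree. For an imaginary quadratic field $M$, let $\cO_M$ be its ring of integers and $H_M$ its Hilbert class field. Let $\cH(k)$ be the set of $M$ with $H_M\subseteq k$. Let $\cJ(k)$ be the set of $M\not\subseteq k$ such that $k$ contains the $j$-invariant of an elliptic curve with CM by $\cO_M$. For $d=1,2,4$, consider the following two-dimensional analogue of these conditions.
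\begin{itemize}
\item[$(\mathrm S_d)$] The field $k$ contains the field of moduli of a simple polarized CM abelian surface over $\Qbar$ whose reflex field $R$ satisfies $[kR:k]=d$ and, if $d=2$, is such that $-1$ is a local norm in $kR/k$ at every finite place.
\end{itemize}

\begin{theorem}\label{thm:all}
A number field $k$ realizes all $32$ groups with identity component $\U(1)$ if and only if:
\begin{itemize}
\item[(a)] $\zeta_3\notin k$ and $\zeta_8\notin k$;
\item[(b)] for each $p\in\{2,3\}$, there is an imaginary quadratic field $M\subseteq k$, ramified at $p$, such that the subgroup $\Gal(H_Mk/k)$ of $\Gal(H_M/M)$ is generated by the Artin symbol of the prime above $p$;
\item[(c)] $\cH(k)$ contains a field in which $2$ does not split.
\end{itemize}
One has $\NST(k)=52$ if and only if, in addition:
\begin{itemize}
\item[(d)] $\cH(k)$ has at least two elements, or $(\mathrm S_1)$ holds;
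\item[(e)] $kM=kM'$ for two distinct $M,M'\in\cJ(k)$, or $(\mathrm S_2)$ holds;
\item[(f)] $kM\neq kM'$ for some $M,M'\in\cJ(k)$;
\item[(g)] $(\mathrm S_4)$ holds.
\end{itemize}
\end{theorem}

In fact we obtain a criterion for each group separately (Theorem~\ref{thm:criterion} and Propositions~\ref{prop:nonCM} and~\ref{prop:CM}). For instance, $J(D_6)$ occurs over $k$ exactly when $\zeta_3\notin k$, and $J(O)$ exactly when $\zeta_8\notin k$.

Most of the work concerns surfaces that are geometrically isogenous to the square of a CM elliptic curve, which we treat in \S\ref{sec:squares}. As in \cite{FG18}, we use Ribet's descent up to isogeny and his separation of the obstruction into a degree part and a sign part \cite{Rib92,Rib94}. Necessary conditions of this kind were found in \cite[\S3]{FG18} and \cite[\S2]{FG20}. Here we write the Galois action on the endomorphisms inside a definite quaternion algebra over $\Q$. The degree part then becomes a statement of genus theory, and the sign part becomes a single quaternion algebra over $k$, so that the conditions are also sufficient. The other $20$ groups are treated in \S\ref{sec:other}, and the theorems are proved in \S\ref{sec:appl}.

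The last part of Question~\ref{q} has a negative answer.

\begin{theorem}\label{thm:pp}
The principally polarized abelian surfaces over a given number field realize at most $50$ Sato--Tate groups. Over some number fields they realize exactly $50$.
\end{theorem}

The proof explains the observation in \cite[\S1]{FG18} that searches among genus $2$ curves produce component groups containing $\mathrm S_4$ only with CM by $\Q(\sqrt{-2})$.

\textbf{Notations and terminology.} Number fields lie in $\Qbar\subset\C$, complex conjugation is $c$, and $G_k=\Gal(\Qbar/k)$. Homomorphisms and cochains on $G_k$ are continuous. Morphisms of abelian varieties are taken up to isogeny unless we call them genuine, so $\End(A)$ is a $\Q$-algebra. The Sato--Tate group of a surface $A/k$ is determined by the Galois action on $\End(A_\Qbar)\otimes\R$ \cite[Thm.~4.3]{FKRS12}. We use the names of the groups and the dictionary reproduced in \cite[\S4]{FG18}.

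Brauer groups are written additively. The quaternion algebra $(u,v)$ is over $\Q$, the algebra $(u,v)_k$ is over $k$, and $(u,v)_p=\pm1$ is the Hilbert symbol. The discriminant of a quadratic field is uniquely a product of prime discriminants $p^*$, one for each ramified prime $p$, with $2^*\in\{-4,8,-8\}$. The $\sqrt{p^*}$ generate its \emph{genus field}, which lies in the Hilbert class field in the imaginary case.

\section{Squares of CM elliptic curves}\label{sec:squares}

In this section $M$ is an imaginary quadratic field of discriminant $D$. We put $H=H_M$ and view $\Delta=\Gal(Hk/k)$ as a subgroup of $\Gal(H/\Q)$. We do not assume that $M\subseteq k$.

\subsection{Quaternionic models}\label{sec:models}

Let $a,b$ be positive squarefree integers, and let $B=(-a,-b)$ have anticommuting generators with $\qi^2=-a$ and $\qj^2=-b$. For $q\in B^*$, let $\nu(q)$ be the squarefree integer congruent to the reduced norm $\nr(q)$ modulo squares. The next table defines an element $\qr$ of order $n$ in $B^*/\Q^*$.
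$$
\begin{array}{c|ccccc}
n&1&2&3&4&6\\\hline
a&\text{any}&\text{any}&3&1&3\\
\qr&1&\qi&1+\qi&1+\qi&3+\qi\\
\nu(\qr)&1&a&1&2&3
\end{array}
$$
Let $J$ be a symbol of order $2$, and put $\nu(J)=1$. The group $B^*/\Q^*\times\langle J\rangle$ acts on $B\otimes M$, the first factor by conjugation and $J$ by $1\otimes c$.

\begin{definition}
A \emph{model} is a pair $(B,G)$, where $G\subset B^*/\Q^*\times\langle J\rangle$ is one of the \emph{axial} groups
$$
\begin{array}{lll}
C_n=\langle\qr\rangle,&J(C_n)=\langle\qr,J\rangle&(n=1,2,3,4,6),\\
D_n=\langle\qr,\qj\rangle,&J(D_n)=\langle\qr,\qj,J\rangle&(n=2,3,4,6),\\
C_{n,1}=\langle J\qr\rangle,&D_{n,1}=\langle J\qr,\qj\rangle&(n=2,4,6),\\
D_{n,2}=\langle\qr,J\qj\rangle&&(n=3,4,6),
\end{array}
$$
or where $a=b=1$ and $G$ is one of $T=\langle\qi,1+\qi+\qj+\qi\qj\rangle$, $O=\langle T,1+\qi\rangle$, $O_1=\langle T,J(1+\qi)\rangle$, $J(T)=\langle T,J\rangle$, $J(O)=\langle O,J\rangle$. We write $G^+$ for the intersection of $G$ with $B^*/\Q^*$, and $\Gamma$ for its projection to $B^*/\Q^*$.
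\end{definition}

Put $e(\sigma)=0$ if $\sigma$ fixes $M$ pointwise, and $e(\sigma)=1$ otherwise. An \emph{action} is a surjective homomorphism $\varrho\colon G_k\to G$ of the form $\varrho(\sigma)=\pi(\sigma)J^{e(\sigma)}$ with $\pi(\sigma)\in\Gamma$. An abelian surface $A/k$ \emph{realizes} $\varrho$ if $\End(A_\Qbar)$ is equivariantly isomorphic to $B\otimes M$.

\begin{lemma}\label{lem:model}
Every surface $A/k$ with $\End(A_\Qbar)\simeq\M_2(M)$ realizes an action for some model $(B,G)$. For any such model, the Sato--Tate group of $A$ is the group with the same name as $G$.
\end{lemma}

\begin{proof}
The action on the tangent space identifies the center of $\End(A_\Qbar)$ equivariantly with $M$. Choose a polarization over $k$. The composite of its Rosati involution with the canonical involution of $\M_2(M)$ is an antilinear automorphism of order $2$ commuting with $G_k$. Its fixed ring $B$ is a $G_k$-stable $\Q$-form of $\M_2(M)$. The two involutions agree on $B$, so $B$ is definite. By Skolem--Noether, $G_k$ acts on $B$ through a finite group $\Gamma\subset B^*/\Q^*\subset\mathrm{SO}(3)$.

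If $q$ has order $n$ in $B^*/\Q^*$, then $q/\bar q\in\Q(q)$ is a primitive $n$th root of unity. Hence $n\in\{1,2,3,4,6\}$ and $\langle q\rangle=\langle\qr\rangle$ for a suitable $\qi$. A half-turn with axis perpendicular to $\qi$ is represented by a pure quaternion anticommuting with $\qi$. This settles the cyclic and dihedral cases. Otherwise $\Gamma$ is $\mathrm A_4$ or $\mathrm S_4$, with normal Klein subgroup $\langle\qi,\qj\rangle$. The three involutions of that subgroup are conjugate, so $a$, $b$, $ab$ agree modulo squares. Thus $a=b=1$, and $\Gamma$ lies in the normalizer $O$ of $\langle\qi,\qj\rangle$. The image $G$ of $G_k$ is $\Gamma\times\langle J\rangle$ or the graph of a character $\Gamma\to\langle J\rangle$, which gives the list.

In the dictionary, the Sato--Tate group is determined by $G$, by $G^+$, and by whether a subgroup has Hamilton's quaternions as its fixed $\R$-algebra. The latter happens exactly when $J\in G$, and the names agree.
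\end{proof}

\subsection{Descent: class group and Brauer group obstructions}

Let $[\mathfrak a]\in\Gal(H/M)$ be the Artin symbol of a fractional ideal $\mathfrak a$. For a positive squarefree divisor $m$ of $D$, let $[m]$ be the symbol of the ideal whose square is $(m)$. For $s\in\Gal(H/\Q)$, let $\beta(s)$ be the quaternion algebra over $\Q$ whose finite ramified primes are the $p\mid D$ with $s(\sqrt{p^*})=-\sqrt{p^*}$. Then $\beta$ is a homomorphism to $\Br(\Q)$, and genus theory gives
\begin{equation}\label{eq:genus}
\beta([\mathfrak a])=(D,\Nm\mathfrak a),\qquad\beta(c)=(D,-1).
\end{equation}

\begin{definition}
A homomorphism $\theta\colon G\to\Gal(H/\Q)$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\nu(g)$ divides $D$ and $\theta(g)=[\nu(g)]$ for all $g\in G^+$;
\item[(A2)] $\beta(\theta(g))=B+(D,\nu(g))$ for all $g\in G\setminus G^+$.
\end{itemize}
\end{definition}

By (A1), $\theta$ factors through the largest quotient $\bar G$ of $G$ that is killed by $2$. By (A2) at the infinite place, $\theta(g)$ is nontrivial on $M$ for $g\notin G^+$.

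Given a homomorphism $\varrho\colon G_k\to G$ with projection $\pi$ to $\Gamma$, let $B_\varrho$ be the subring of $B\otimes\Qbar$ fixed by all the $\pi(\sigma)\otimes\sigma$. It is a quaternion algebra over $k$.

We use Ribet's descent theorem \cite[Thm.~8.2 and its proof]{Rib92} in the following form. If $X/\Qbar$ is an abelian variety and $f_\sigma\colon{}^\sigma X\to X$, for $\sigma\in G_k$, is a locally constant family of isogenies with $f_{\sigma\tau}=f_\sigma\,{}^\sigma\!f_\tau$, then $f_\sigma=\kappa\,{}^\sigma\!\kappa^{-1}$ for some $A/k$ and some isogeny $\kappa\colon A_\Qbar\to X$.

\begin{proposition}\label{prop:descent}
Suppose that $M$ splits $B$. An action $\varrho\colon G_k\to G$ is realized by an abelian surface over $k$ if and only if $B_\varrho$ is split and there is an admissible $\theta$ with $\theta(\varrho(\sigma))=\sigma|_H$ for all $\sigma\in G_k$.
\end{proposition}

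\begin{proof}
Let $E/\Qbar$ be the curve $\C/\cO_M$. Choose a locally constant family of isogenies $\mu_\sigma\colon{}^\sigma\!E\to E$, and put $c_E(\sigma,\tau)=\mu_\sigma\,{}^\sigma\!\mu_\tau\,\mu_{\sigma\tau}^{-1}\in M^*$. For $\varphi\in\End(E)=M$ we have $\mu_\sigma\,{}^\sigma\!\varphi\,\mu_\sigma^{-1}=\sigma(\varphi)$.

Write $B\simeq(D,t)$, with $t<0$, and identify $B$ with the algebra of matrices $\left(\begin{smallmatrix}u&tv\\\bar v&\bar u\end{smallmatrix}\right)$ in $\M_2(M)=\End(E^2)$. Then $J$ acts by $\varphi\mapsto Wc(\varphi)W^{-1}$, where $W=\left(\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right)$. Lift $\pi(\sigma)$ to $q_\sigma\in B^*$, with $q_1=1$, and put
$$
P_\sigma=q_\sigma W^{e(\sigma)},\qquad\delta_\sigma=\det P_\sigma=\nr(q_\sigma)(-t)^{e(\sigma)}>0.
$$
Then $\varrho(\sigma)\varphi=P_\sigma\sigma(\varphi)P_\sigma^{-1}$. The cocycle
$$
z(\sigma,\tau)=P_\sigma\sigma(P_\tau)P_{\sigma\tau}^{-1}=q_\sigma q_\tau q_{\sigma\tau}^{-1}t^{e(\sigma)e(\tau)}
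$$
takes values in $\Q^*$, and $z^2=\partial\delta$. The isogenies ${}^\sigma\!E^2\to E^2$ that induce $\varrho(\sigma)$ are the $M^*$-multiples of $P_\sigma\mu_\sigma$. By Ribet's theorem, $\varrho$ is realized if and only if $zc_E$ is trivial in $H^2(G_k,M^*)$, where $M^*$ has its natural Galois action.

Let $U$ be the group of roots of unity in $M$. Kummer theory shows that $H^2(G_k,U)\to\Br(k)$ is injective. Hence a class in $H^2(G_k,M^*)$ is trivial if and only if its images in $\Br(k)$ and in $H^2(G_k,M^*/U)$ are trivial. We compute both images.

\emph{The Brauer group.} As in \cite[\S4]{Rib94} and \cite[\S2.2]{FG18}, take a nonzero invariant differential $w$ on $E$ and write $\mu_\sigma^*w=l_\sigma\,{}^\sigma w$. Then $c_E=\partial l$, so $c_E$ is trivial in $\Br(k)$. The semilinear maps $\varphi\mapsto P_\sigma\sigma(\varphi)P_\sigma^{-1}$ and $\pi(\sigma)\otimes\sigma$ on $\M_2(\Qbar)=B\otimes\Qbar$ agree on $B$, hence everywhere. Therefore the class of $z$ is that of $B_\varrho$.

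\emph{The ideals.} Identify $M^*/U$ with the group of principal ideals. The genuine homomorphisms ${}^\sigma\!E\to E$ form a lattice $\fm_\sigma^{-1}\mu_\sigma$, for a fractional ideal $\fm_\sigma$. Since the genuine homomorphisms $\C/\mathfrak a\to\C/\mathfrak b$ are given by $\mathfrak b\mathfrak a^{-1}$, composition yields $(c_E)=\partial\fm$. Since $j(E)$ is real, the main theorem of complex multiplication gives
\begin{equation}\label{eq:class}
[\fm_\sigma]^{-1}=\sigma c^{e(\sigma)}|_H.
\end{equation}
Rescaling $\mu_\sigma$ moves $\fm_\sigma$ freely in this class. So $zc_E$ is trivial in $H^2(G_k,M^*/U)$ if and only if $(z)\partial\fm=1$ for some ideals satisfying \eqref{eq:class}. The group of ideals is torsion free, so we may square this equation. It then says that $\mathfrak s_\sigma=\delta_\sigma\fm_\sigma^2$ is a $1$-cocycle. Using torsion freeness again, this means that $\mathfrak s_\sigma$ is trivial on $G_{kM}$ and is a constant ideal of norm $1$ on $G_k\setminus G_{kM}$.

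Put $g=\varrho(\sigma)$. For $\sigma\in G_{kM}$, we can achieve $\mathfrak s_\sigma=1$ if and only if
\begin{equation}\label{eq:A1}
\nu(g)\mid D\quad\text{and}\quad\sigma|_H=[\nu(g)].
\end{equation}
For $\sigma\notin G_{kM}$, we can achieve $\Nm\mathfrak s_\sigma=1$ if and only if $\delta_\sigma\Nm\fm_\sigma$ is a norm from $M$, that is, $(D,\delta_\sigma)=(D,\Nm\fm_\sigma)$. The left side is $(D,\nu(g))+B+(D,-1)$. By \eqref{eq:genus} and \eqref{eq:class}, the right side is $\beta(\sigma|_H)+(D,-1)$. So the condition is
\begin{equation}\label{eq:A2}
\beta(\sigma|_H)=B+(D,\nu(g)).
\end{equation}
Constancy imposes nothing more. Having chosen $\fm_\tau$ for $\tau\in G_{kM}$ and $\fm_\sigma$ for one $\sigma\notin G_{kM}$, take $\fm_{\tau\sigma}=z(\tau,\sigma)\fm_\tau\fm_\sigma$. This satisfies \eqref{eq:class} and gives $\mathfrak s_{\tau\sigma}=\mathfrak s_\sigma$.

Finally, \eqref{eq:A1} shows that $\sigma|_H$ depends only on $\varrho(\sigma)$, and then \eqref{eq:A1} and \eqref{eq:A2} are (A1) and (A2).
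\end{proof}

\subsection{Embedding problems}

Let $G$ be axial, and let $\bar\varrho\colon G_k\to\bar G$ be a homomorphism. Define two characters of $G$ by restricting
$$
\xi\colon(\qr,\qj,J)\mapsto(1,-1,1),\qquad\eta\colon(\qr,\qj,J)\mapsto((-1)^{n+1},1,1).
$$
Let $x,y\in k^*/k^{*2}$ correspond to $\xi\bar\varrho$ and $\eta\bar\varrho$, and set
\begin{equation}\label{eq:omega}
\omega(\bar\varrho)=\begin{cases}(-ax,-by)_k&\text{if }n\neq4,\\(-x,y)_k&\text{if }n=4.\end{cases}
\end{equation}

\begin{lemma}\label{lem:embed}
A surjection $\bar\varrho\colon G_k\to\bar G$ lifts to a surjection $\varrho\colon G_k\to G$ with $B_\varrho$ split if and only if $G$ is not axial or $\omega(\bar\varrho)=0$. For axial groups this also holds when $b<0$.
\end{lemma}

\begin{proof}
If $n\leq2$, then $G=\bar G$, and $B_\varrho$ is generated by $\qi\otimes\sqrt x$ and $\qj\otimes\sqrt y$. Thus $B_\varrho=\omega(\bar\varrho)$.

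If $n=3$ or $6$, then $G=\Z/3\Z\rtimes S$, where $S=G\cap\langle\qr^3,\qj,J\rangle\simeq\bar G$. A surjective lift exists by Ikeda's theorem that split embedding problems with abelian kernel over a number field have proper solutions \cite{Ike60}. For any lift $\varrho$, the previous case shows that $B_\varrho$ and $\omega(\bar\varrho)$ agree over the fixed field of $\varrho^{-1}(S)$. This field has odd degree over $k$, so they agree over $k$.

If $n=4$, the kernel of $G\to\bar G$ is the central subgroup $\langle\qi\rangle$ of order $2$. The classical obstruction to embedding in a cyclic quartic or dihedral octic extension is $(xy,y)_k=(-x,y)_k$. Suppose that it vanishes, and let $\varrho$ be a lift. The algebra $B_\varrho$ is generated by $\qi\otimes\sqrt x$ and an element anticommuting with it, so it is $(-x,u)_k$ for some $u$. Multiplying $\varrho$ by the character of $k(\sqrt u)/k$, with values in $\langle\qi\rangle$, replaces this algebra by $(-x,u^2)_k=0$. Every lift is surjective because $\langle\qi\rangle$ is the Frattini subgroup.

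Suppose now that $\Gamma$ is $T$ or $O$. On the basis $\qi,\qj,\qi\qj$, the group $O$ acts as the signed permutation matrices of determinant $1$. Let $d\in k^*/k^{*2}$ correspond, through $\bar\varrho$, to the character of $\Gamma$ with kernel $T$. By Ikeda's theorem there is a cubic field extension $N/k$ of discriminant $d$. Choose $\lambda\in N^*$ of trace $0$, with conjugates $\lambda_1,\lambda_2,\lambda_3$. By approximation at a completely split prime, we may assume that $\lambda_1/\lambda_2$ is not a square in the Galois closure of $N/k$. Put
$$
v=\qi\otimes\sqrt{\lambda_1}+\qj\otimes\sqrt{\lambda_2}+\qi\qj\otimes\sqrt{\lambda_3}.
$$
There is a unique signed permutation matrix $W_\sigma$ with $(1\otimes\sigma)v=W_\sigma^{-1}v$, and $\pi(\sigma)=\det(W_\sigma)W_\sigma$ defines a homomorphism to $O$. Its image projects onto the Galois group of $N$ in $\mathrm S_3$. It meets the Klein subgroup nontrivially, so it contains that subgroup and equals $\Gamma$. The maps $\pi(\sigma)\otimes\sigma$ preserve the line through $v$, and $\nr(v)=0$. By Hilbert 90, the twisted algebra contains a nonzero element of norm $0$, so it is split. Together with the $J$-component of $\bar\varrho$, the map $\pi$ gives a lift $\varrho$. Its image surjects onto both $\Gamma$ and $\bar G$, hence is $G$.
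\end{proof}

We call an admissible $\theta$ with image $\Delta$ \emph{rigid} if $G$ is axial and $|\bar G|=|\Delta|$. In that case we write $\omega(\theta)$ for the algebra \eqref{eq:omega} attached to $G_k\to\Delta\simeq\bar G$.

\begin{theorem}\label{thm:criterion}
A Sato--Tate group with identity component $\U(1)$ occurs for a surface $A/k$ with $\End(A_\Qbar)\simeq\M_2(M)$ if and only if it has a model $(B,G)$ and an admissible $\theta$ such that:
\begin{enumerate}[i)]
\item $M$ splits $B$;
\item $\theta(G)=\Delta$;
\item if $\theta$ is rigid, then $\omega(\theta)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:model}, Proposition~\ref{prop:descent}, and Lemma~\ref{lem:embed}, the group occurs if and only if i) and ii) hold for some model and some $\theta$ for which $G_k\to\Delta$ lifts to a surjection $\bar\varrho\colon G_k\to\bar G$, with $\omega(\bar\varrho)=0$ in the axial case. A surjective lift always exists, since $k^*/k^{*2}$ is infinite, and it is unique if $\theta$ is rigid.

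It remains to achieve $\omega(\bar\varrho)=0$ when $G$ is axial and the kernel of $\bar G\to\Delta$ contains some $g\neq1$. As $g$ comes from $G^+$, we have $(\xi(g),\eta(g))\neq(1,1)$. Multiply $\bar\varrho$ by the character of $k(\sqrt u)/k$ with values in $\langle g\rangle$. The result is surjective for all but finitely many classes $u$. The symbol $(X,Y)_k$ in \eqref{eq:omega} becomes
$$
(Xu,Y)_k,\qquad(X,Yu)_k,\qquad\text{or}\qquad(Xu,Yu)_k=(Xu,-XY)_k.
$$
Each of these vanishes for $u$ in a coset of the norm group of a quadratic \'etale algebra, and such a coset contains infinitely many square classes.
\end{proof}

\begin{remark}
Since $|\bar G|\leq8$, condition ii) bounds the class number of $M$ by $4[k:\Q]$. Only finitely many $M$ are therefore relevant to a given $k$.
\end{remark}

\section{The remaining identity components}\label{sec:other}

\subsection{Surfaces without CM factors}

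\begin{proposition}\label{prop:nonCM}
The $13$ groups $\mathrm{USp}(4)$, $G_{3,3}$, $N(G_{3,3})$, $E_n$, and $J(E_n)$, for $n=1,2,3,4,6$, occur over every number field $k$.
\end{proposition}

\begin{proof}
The connected groups $\mathrm{USp}(4)$, $G_{3,3}$, $E_1$ are obtained by base change from $\Q$. For $J(E_1)$, multiply a non-CM elliptic curve by a nontrivial quadratic twist of itself. For $N(G_{3,3})$, take the restriction of scalars of a curve over a quadratic extension of $k$ whose $j$-invariant is integral at exactly one of two conjugate primes.

For $n\geq2$, take $b=-1$ in \S\ref{sec:models}, with $a=1$ if $n=2$, so that $B\simeq\M_2(\Q)$. Let $G$ be $\langle\qr\rangle$ or $\langle\qr,\qj\rangle$. Choose a surjection $\bar\varrho$ for which $y$ is a norm from $k(\sqrt{-ax})$. Lemma~\ref{lem:embed} lifts it to a surjection $\varrho$ with $B_\varrho$ split.

If $n=2$ or $3$, let $E/k$ be a curve without CM. If $n=4$ or $6$, put $m=n/2$. The curve $X_0(m)$ has a coordinate over $\Q$ on which the Fricke involution is $h\mapsto m^{12/(m-1)}/h$. The numerator is a square, so it is the norm of infinitely many $h\in k(\sqrt y)$, and only finitely many of these are CM points. Hence there is a non-CM curve $E/k(\sqrt y)$ that is geometrically $m$-isogenous to its conjugate.

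In every case we can choose isogenies $\mu_\sigma\colon{}^\sigma\!E\to E$ and lifts $q_\sigma$ of $\varrho(\sigma)$ with $|\det q_\sigma|\deg\mu_\sigma=1$. The cocycle of the isogenies $q_\sigma\mu_\sigma\colon{}^\sigma\!E^2\to E^2$ then has values in $\{\pm1\}$. As in Proposition~\ref{prop:descent}, its class in $H^2(G_k,\{\pm1\})\subset\Br(k)$ is $B_\varrho=0$. Ribet's theorem gives a surface on whose endomorphisms $G_k$ acts by $\varrho$. Its group is $E_n$ or $J(E_n)$, according to the choice of $G$.
\end{proof}

\subsection{Surfaces with a CM factor}

Let $(X,\lambda)$ be a polarized abelian surface over $\Qbar$ such that $L=\End(X)$ is commutative of degree $4$. Let $\Phi$ be its CM type. The reflex field $R$ is a quartic CM field, with real quadratic subfield $R_0$. Either $L=M\times M'$ for distinct imaginary quadratic fields and $R=MM'$, or $X$ is simple and neither $L$ nor $R$ has an imaginary quadratic subfield.

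Suppose given a locally constant family of genuine isomorphisms $f_\sigma\colon{}^\sigma(X,\lambda)\to(X,\lambda)$, for $\sigma\in G_k$. A model over $k$ provides such a family. The automorphisms $\sigma_L\colon\varphi\mapsto f_\sigma\,{}^\sigma\!\varphi\,f_\sigma^{-1}$ of $L$ satisfy $\sigma\Phi=\Phi\sigma_L$, and the kernel of $\sigma\mapsto\sigma_L$ is $G_{kR}$.

The operator $u_\sigma=f_\sigma\circ\sigma$ on $V_\ell(X)\simeq L\otimes\Q_\ell$ multiplies the Weil pairing by the cyclotomic character $\chi_\ell(\sigma)$. This pairing has the form $\Tr(\gamma v\bar v')$ with $\bar\gamma=-\gamma$. Consequently, for some $w\in L\otimes\Q_\ell$,
\begin{equation}\label{eq:mult}
\begin{array}{lll}
u_\sigma(v)=wv,&w\bar w=\chi_\ell(\sigma)&\text{if }\sigma_L=1,\\
u_\sigma(v)=w\bar v,&w\bar w=-\chi_\ell(\sigma)&\text{if }\sigma_L=c.
\end{array}
\end{equation}
In the second case $u_\sigma^2=-\chi_\ell(\sigma)$.

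The use of the Hasse principle in the next lemma goes back to Milne \cite{Mil72}. For descent to fields not containing the reflex field, see also Shimura \cite{Shi82}.

\begin{lemma}\label{lem:simple}
Suppose that $X$ is simple and $L\not\simeq\Q(\zeta_5)$. If $[kR:k]\neq2$, then $(X,\lambda)$ has a model over $k$. If $[kR:k]=2$, it has one if and only if $-1$ is a local norm in $kR/k$ at every finite place.
\end{lemma}

\begin{proof}
The roots of unity in $L$ are $\pm1$, so Weil's obstruction is a class $\alpha\in H^2(G_k,\{\pm1\})\subset\Br(k)$. It is represented by $u_\sigma u_\tau u_{\sigma\tau}^{-1}$. Put $K=kR$.

If $[K:k]=4$, then $L/\Q$ is cyclic. Since $\Phi$ is primitive, the relation $\sigma\Phi=\Phi\sigma_L$ gives $\sigma\phi=\phi\sigma_L$ for each $\phi\in\Phi$. Thus the maps $f_\sigma\circ\sigma$ preserve each $L$-eigenline of the tangent space. A basis of one such line exhibits $\alpha$ as a coboundary in $\Qbar^*$.

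Suppose that $[K:k]\leq2$, so that every $\sigma_L$ is $1$ or $c$. At a real place, the complex conjugation $\sigma$ satisfies $u_\sigma^2=1$ by \eqref{eq:mult}, so $\alpha$ vanishes there.

Let $v$ be a finite place of norm $q$ prime to $\ell$. The surface $X$ has good reduction above $v$ \cite{ST68}. If $\sigma$ induces the $q^m$th power map on the residue field, with $m\geq0$, then $u_\sigma$ comes from a genuine endomorphism of the reduction, namely Frobenius followed by the reduction of $f_\sigma$. If also $\sigma\in G_K$, this endomorphism commutes with $L$. It is then an integer of $L$ with $u_\sigma\bar u_\sigma=q^m$. In particular $u_\sigma=\pm1$ on the inertia group of $K$.

If $v$ is unramified in $K$, it follows that $\alpha_v$ is inflated from $H^2(\hat\Z,\{\pm1\})=0$. Otherwise, take a Frobenius element $\phi\in G_K$ and an inertia element $\tau\notin G_K$. They commute modulo the inertia group of $K$, so $\bar u_\phi=u_\tau u_\phi u_\tau^{-1}=\pm u_\phi$. The minus sign would give $\sqrt{-q}\in L$, which is impossible. Hence $u_\phi$ commutes with $u_\tau$, while $u_\tau^2=-1$ by \eqref{eq:mult}. Thus $\alpha_v$ is the cyclic algebra attached to $K/k$ and $-1$ at $v$. Since $-1$ is a norm at every unramified finite place, the lemma follows from the Hasse principle.
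\end{proof}

\begin{proposition}\label{prop:CM}
The group $G_{1,3}$ occurs over $k$ if and only if $\cH(k)\neq\emptyset$, the group $N(G_{1,3})$ if and only if $\cJ(k)\neq\emptyset$, and $F_a$ if and only if both sets are nonempty. The groups $F$, $F_{ab}$, $F_{a,b}$, $F_{ac}$ occur if and only if \textup{(d)}, \textup{(e)}, \textup{(f)}, \textup{(g)} of Theorem~\ref{thm:all} hold, respectively.
\end{proposition}

\begin{proof}
If $A$ has one of these groups and is not geometrically simple, its two elliptic factors have different endomorphism algebras, so they are defined over $k$. A CM elliptic curve is $k$-isogenous to one with maximal order, so there is one over $k$ with CM by $M$ exactly when $M\in\cH(k)\cup\cJ(k)$. The dictionary now gives the conditions involving $\cH(k)$ and $\cJ(k)$.

A geometrically simple CM surface has group $F$, $F_{ab}$, or $F_{ac}$ according as $d=[kR:k]$ is $1$, $2$, or $4$. For $L\not\simeq\Q(\zeta_5)$, Lemma~\ref{lem:simple} shows that existence is governed by $(\mathrm S_d)$. The same holds for $L=\Q(\zeta_5)$: the Jacobian of $y^2=x^5+1$ is available over every $k$, and $-1$ is a local norm in $\Q(\zeta_5)/\Q(\sqrt5)$ at all finite places.
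\end{proof}

The following restriction will spare us any class number problem for quartic CM fields.

\begin{lemma}\label{lem:genus}
Let $A/k$ have group $F$ or $F_{ab}$. An element of $G_k$ acts on the genus field of $R_0$ trivially if it lies in $G_{kR}$, and as complex conjugation otherwise. In particular $R_0\subseteq k$, and the genus field lies in $kR$.
\end{lemma}

\begin{proof}
Let $\sigma\in G_k$. Put $\tau=\sigma$ in the first case and $\tau=\sigma c$ in the second. Let $\ell$ divide the discriminant $d_0$ of $R_0$, and put $m=\chi_\ell(\tau)$. By \eqref{eq:mult}, $m=w\bar w$ for some $w\in L\otimes\Q_\ell$. The elements $v\in L$ with $v\bar v=1$ span $L$, so after multiplying $w$ by one of them we may assume that $\Tr w\neq0$.

Let $w_1,w_2,m/w_1,m/w_2$ be the conjugates of $w$. The type trace $\sum_{\phi\in\Phi}\phi(w)$ lies in $R\otimes\Q_\ell$, and its norm to $\Q_\ell$ is
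$$
(w_1+w_2)\Big(w_1+\frac m{w_2}\Big)\Big(\frac m{w_1}+w_2\Big)\Big(\frac m{w_1}+\frac m{w_2}\Big)=m(\Tr w)^2.
$$
Hence $m$ is a norm from $R_0\otimes\Q_\ell$, and $\tau(\sqrt{\ell^*})/\sqrt{\ell^*}=(d_0,m)_\ell=1$.
\end{proof}

\section{Three applications to Serre's question}\label{sec:appl}

\subsection{The fields realizing all the groups}

\begin{proposition}\label{prop:32}
Let $k$ be a number field.
\begin{enumerate}[i)]
\item $J(D_6)$ occurs over $k$ if and only if $\zeta_3\notin k$. In that case $J(C_6)$, $C_{6,1}$, $D_{6,1}$, $D_{6,2}$ occur.
\item $J(O)$ occurs if and only if $\zeta_8\notin k$. If it does and $k$ splits $(-1,-1)$, then all $16$ groups with $G\neq G^+$ not listed in i) occur.
\item $C_4$ occurs if and only if \textup{(b)} holds for $p=2$, and then $D_4$ and $O$ occur. Likewise $C_6$ occurs if and only if \textup{(b)} holds for $p=3$, and then $D_6$ occurs.
\item $T$ occurs if and only if \textup{(c)} holds, and then $C_1$, $C_2$, $C_3$, $D_2$, $D_3$ occur.
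\end{enumerate}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:criterion} throughout.

i) If $J(D_6)$ occurs, then $3\mid D$ by (A1). The images of $\qr$, $\qj$, $J$ under $\beta\theta$ are
$$
(D,3),\qquad(D,b),\qquad(-3,-b).
$$
Suppose that $\sqrt{-3}\in k$. Then $\Delta$ fixes $\sqrt{-3}$, so all three algebras split at $3$. From $(D,3)_3=1$ we get $D\in-3\,\Q_3^{*2}$. Hence
$$
1=(D,b)_3(-3,-b)_3=(-3,-1)_3=-1,
$$
a contradiction.

If $\sqrt{-3}\notin k$, take $D=-3$ and $B=(-3,-1)=\beta(c)$. Since $[3]=1$ and $(D,3)=0$, the map $\theta$ with kernel $G^+$ is admissible for each of the five groups, with image $\Delta$. It is rigid only for $C_{6,1}$, where $\omega(\theta)=(-3,3)_k=0$.

ii) If $J(O)$ occurs, then $\beta(\theta(J))=(-1,-1)$. So an element of $\Delta$ moves $\sqrt{2^*}\in\Q(\zeta_8)$, and $\zeta_8\notin k$.

Conversely, choose $D\in\{-4,-8\}$ with $\sqrt D\notin k$. Take $(a,b)$ equal to $(3,2)$ if $n=3$, and to $(1,1)$ otherwise. Then $B\simeq(-1,-1)=\beta(c)$, and $\nu(G)\subseteq\{1,2\}$. Since $[2]=1$ and $(D,2)=0$, the map $\theta$ with kernel $G^+$ is admissible, with image $\Delta$. The rigid cases are the following.
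$$
\begin{array}{c|ccccc}
G&C_{2,1}&D_{3,2}&J(C_1)&J(C_3)&C_{4,1}\\\hline
\omega(\theta)&(-1,-D)_k&(-3D,-2)_k&(-1,-1)_k&(-3,-2)_k&(-1,D)_k
\end{array}
$$
The first two algebras are split, and the last three equal $(-1,-1)_k$.

iii) Necessity follows from (A1), since $\nu(\qr)=p$. Conversely, let $M$ be as in (b), and take $b=1$. The algebra $B$ ramifies only at $p$ and $\infty$, so $M$ splits it. The map $\theta(g)=[\nu(g)]$ has image $\langle[p]\rangle=\Delta$. It can be rigid only for $C_4$ and $C_6$. In that case $Hk=k(\sqrt y)$ and, as $k$ splits $B$, we have $\omega(\theta)=(-a,y)_k$. This algebra is split at every place, because $k$ is totally imaginary, $Hk/k$ is unramified, and $a$ has even valuation at every prime of $k$.

iv) Since $\nu$ is trivial on $T$, this group occurs exactly when $\Delta=1$ and $M$ splits $(-1,-1)$ for some $M$. This is (c). Given such an $M$, take $a=b=1$ for $C_1$, $C_2$, $D_2$. For $C_3$ and $D_3$, define $b$ by $M=\Q(\sqrt{-b})$, so that $[b]=1$. The trivial map $\theta$ is admissible. It is rigid only for $C_1$ and $C_3$, where $\omega(\theta)=B\otimes k=0$.
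\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Condition (c) implies that $k$ splits $(-1,-1)$, so the first assertion follows from Proposition~\ref{prop:32}. Conditions (a) and (c) make $\cJ(k)$ and $\cH(k)$ nonempty, so the second follows from Propositions~\ref{prop:nonCM} and~\ref{prop:CM}.
\end{proof}

\begin{remark}
For $k=\Q$, the proofs of i) and ii) produce all the groups with $G\neq G^+$ except $J(C_1)$, $J(C_3)$, and $C_{4,1}$. These are the $18$ groups with identity component $\U(1)$ found over $\Q$ in \cite{FKRS12}.
\end{remark}

\subsection{The fields of least degree}

This subsection is the proof of Theorem~\ref{thm:degree}. We need two known inputs.

The first is the determination of the imaginary quadratic fields of class number $1$, $2$, and $4$ (see \cite{Wat04}, and \cite[Table~3]{FG18} for the lists used here). The values of $-D$ are:
\begin{itemize}
\item for class number $1$: $3$, $4$, $7$, $8$, $11$, $19$, $43$, $67$, $163$;
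\item for class number $2$: $15$, $20$, $24$, $35$, $40$, $51$, $52$, $88$, $91$, $115$, $123$, $148$, $187$, $232$, $235$, $267$, $403$, $427$;
\item for class group $(\Z/2\Z)^2$ and $3\mid D$: $84$, $120$, $132$, $168$, $195$, $228$, $312$, $372$, $408$, $435$, $483$, $555$, $627$, $708$, $795$.
\end{itemize}
The second is that, for each $d\in\{5,8,13,29,37,53,61\}$, some genus $2$ curve over $\Q$ has a Jacobian with CM by a cyclic quartic field containing $\sqrt d$. These curves were found by van Wamelen \cite{vW99}; see \cite{BS15} for a proof. Over a polyquadratic field $k$, such a Jacobian has group $F_{ab}$ if $\sqrt d\in k$, and $F_{ac}$ otherwise.

\textbf{Divisibility by $8$.} Suppose that $\NST(k)=52$. Let $M_1\in\cH(k)$, and let $M_3\subseteq k$ be a field given by (b) for $p=3$. Every member of $\cH(k)$ is unramified at $3$, since otherwise its Hilbert class field would contain $\sqrt{-3}$. If $\cH(k)$ has a second element $M_2$, it follows that $M_1M_2M_3\subseteq k$ has degree $8$. If not, then $(\mathrm S_1)$ holds, and $k$ contains a quartic reflex field $R$ with no imaginary quadratic subfield. Then $RM_1\subseteq k$ has degree $8$. In both cases $8$ divides $[k:\Q]$.

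\textbf{The shape of an octic field.} Suppose further that $[k:\Q]=8$. In the second case above $k$ is not polyquadratic, so $R_0$ must be the real quadratic subfield of $M_1M_3$. It is ramified at $3$, and Lemma~\ref{lem:genus} gives $\sqrt{-3}\in k$, contrary to (a).

Thus $k=M_1M_2M_3$. Its largest subfield unramified at $3$ is $k_1=M_1M_2$, which therefore contains $H_{M_1}$ and $H_{M_2}$. Either both class numbers are $1$, or $k_1$ is the genus field of one of the $M_i$, of class number $2$. In the latter case the other field has prime discriminant, hence odd class number, hence class number $1$. As $\zeta_8\notin k$, the lists give $k_1=\Q(\sqrt{d_1},\sqrt{d_2})$, where one of the following holds:
\begin{itemize}
\item[(I)] $d_1,d_2\in\{-4,-8,-7,-11,-19,-43,-67,-163\}$ are coprime;
\item[(II)] $(d_1,d_2)$ is one of $(-4,5)$, $(-7,5)$, $(-8,5)$, $(-11,8)$, $(-4,13)$, $(-7,13)$, $(-11,17)$, $(-8,29)$, $(-4,37)$, $(-7,61)$.
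\end{itemize}

From now on, let $k$ be any triquadratic field that contains such a $k_1$, is ramified at $3$, and does not contain $\sqrt{-3}$. Conditions (a) and (d) hold. So does (c), because $\Q(\sqrt{-7})$ is the only imaginary quadratic subfield of any $k_1$ in which $2$ splits. The nine discriminants of class number $1$ are independent modulo squares, and so are van Wamelen's seven values of $d$. This gives (f) and (g). It remains to decide (e) and (b). Put $k'=k(\sqrt{-3})$.

\textbf{Condition (e).} In case (II) the condition always holds. If $d_2\neq17$, use van Wamelen's curve for $d_2$. If $d_2=17$, use $\Q(\sqrt{-3})$ and $\Q(\sqrt{-51})$, whose singular moduli lie in $\Q(\sqrt{17})$.

In case (I) we claim that (e) is equivalent to
\begin{equation}\label{eq:e}
k=k_1(\sqrt{-3D'})\quad\text{for a discriminant $D'<-3$ of a field of class number $1$.}
\end{equation}
If \eqref{eq:e} holds, use $\Q(\sqrt{-3})$ and $\Q(\sqrt{D'})$. Conversely, let $A/k$ have group $F_{ab}$. By Lemma~\ref{lem:genus}, $R_0\subseteq k$, and some element of $G_k$ acts on the genus field of $R_0$ as complex conjugation. This excludes $R_0=\Q(\sqrt{d_1d_2})$, whose genus field is $k_1$. Hence $R_0$ ramifies at $3$, and $kR=k'$ by the same lemma.

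It follows that $R$ is biquadratic. So $R=MM'$ with $M,M'\in\cJ(k)$, and we may suppose that $M'$ is unramified at $3$. As $k$ is Galois, it contains $j(\cO_{M'})$. This real number generates a field unramified at $3$, so it lies in $\Q(\sqrt{d_1d_2})$. If $M'$ had class number $2$, it would generate a quadratic field of prime discriminant, which $\Q(\sqrt{d_1d_2})$ is not. Thus $M'$ has class number $1$, and $kM'=k'$ gives \eqref{eq:e}.

\textbf{Condition (b) for $p=3$.} Assume (e), and let $M\subseteq k$, of discriminant $D$, satisfy (b) for $p=3$. Since $\sqrt{-3}\in H\setminus k$ and $[3]$ has order at most $2$, we have $Hk=k'$. Hence $H$ is the genus field of $M$, and the generator $\tau$ of $\Gal(k'/k)$ restricts to $[3]$.

For a prime discriminant $\ell^*\neq-3$ in $D$, the element $\tau$ moves $\sqrt{\ell^*}$ exactly when $\ell^*\equiv2\pmod3$. The number of such factors is odd, because $\tau$ fixes $\sqrt D$. The product of any two of them is a square in $k_1$, which ramifies at only two primes. So there is exactly one such factor $u$. Therefore
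$$
k=k_1(\sqrt{-3u}),\qquad\sqrt u\notin k_1,\qquad D=-3um,
$$
where $m$ is a product of some of those $d_i$ that are $1$ modulo $3$. The only such $d_i$ are $-8$, $-11$, $13$, $37$, $61$.

If $m=d_1d_2$, then $m=88$, we are in case (I), and $u$ is a prime congruent to $1$ modulo $4$. This contradicts \eqref{eq:e}. If $m=1$, the list for class number $2$ gives $u\in\{5,8,17,41,89\}$. If $m=d_i$, the list for $(\Z/2\Z)^2$ shows that $(u,m)$ is one of
$$
(-4,-11),\quad(-7,-8),\quad(5,13),\quad(8,13),\quad(5,37),\quad(-19,-11).
$$
We are left with three possibilities:
\begin{itemize}
\item $u\in\{5,8,17,41,89\}$;
\item $u\in\{-4,-19\}$ and $\sqrt{-11}\in k_1$;
\item $u=-7$ and $\sqrt{-2}\in k_1$.
\end{itemize}
Conversely, if one of these holds and $\sqrt u\notin k_1$, then $k=k_1(\sqrt{-3u})$ satisfies (b) for $p=3$. Indeed, for the corresponding $m\in\{1,-11,-8\}$ we have $H=M(\sqrt u,\sqrt m)\subseteq k'$, and $\tau$ agrees with $[3]$ on $H$.

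In case (I), condition \eqref{eq:e} says that some $uD'$ is a square in $k_1$. It holds for $u=-4,-7,-19$, fails for $u=5,17,41,89$, and holds for $u=8$ exactly when $d_1d_2$ is even.

\textbf{Condition (b) for $p=2$.} This holds if $k$ contains $\sqrt{-1}$ or $\sqrt{-2}$. It also holds if $u=8$, with $M=\Q(\sqrt{-6})$, for which $[2]=[3]$. It fails if $k$ is unramified at $2$.

In the remaining cases $k_1=\Q(\sqrt{-11},\sqrt d)$ for a prime discriminant $d\neq-4,-8$, and either $u=-4$ or $d=8$. Suppose that $M$, of discriminant $D$, satisfies the condition. Then $[2]$ fixes $H\cap k$, so $2$ splits in every quadratic subfield of $H\cap k$ of odd discriminant. In particular $11\nmid D$, and $M\subseteq\Q(\sqrt d,\sqrt{-3u})$.

If $u=-4$, this forces $d<0$ and $D=12d$. Then $\sqrt d\in H\cap k$, so $d\equiv1\pmod8$ and $d=-7$. If $d=8$, it forces $u>0$ and $D=-24u$. Then $-3u\equiv1\pmod8$, so $u=5$. Both resulting fields, with $D=-84$ and $D=-120$, satisfy the condition. Indeed, $H\cap k$ is $M(\sqrt{-7})$ or $M(\sqrt{-15})$ respectively, it has index $2$ in $H$, and it is fixed by $[2]\neq1$.

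\textbf{The count.} Table~\ref{table:fields} lists the surviving fields, with $d_3$ the squarefree part of $-3u$. The field $k$ determines $k_1$, and two values of $u$ give the same $k$ exactly when their product is a square in $k_1$. This happens only for $u=8$ and $u=-4$ over $\Q(\sqrt{-2},\sqrt{-11})$, and that field is listed once. There are $20$ fields in case (I) and $30$ in case (II).

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|r}\hline
$d_1$&$d_2$&$d_3$&Fields\\\hline
$-4$&$-7,-19,-43,-67,-163$&$-6$&5\\
$-4$&$-11$&$-6,57$&2\\
$-8$&$-7$&$-6$&1\\
$-8$&$-11$&$-6,21,57$&3\\
$-8$&$-19,-43,-67,-163$&$-6,21$&8\\
$-7$&$-11$&$3$&1\\\hline
$-4$&$5$&$-6,-51,-123,-267$&4\\
$-4$&$13,37$&$-6,-15,-51,-123,-267$&10\\
$-8$&$5$&$-6,21,-51,-123,-267$&5\\
$-8$&$29$&$-6,-15,21,-51,-123,-267$&6\\
$-7$&$5,13,61$&$-6$&3\\
$-11$&$8$&$-15$&1\\
$-11$&$17$&$-6$&1\\\hline
\end{tabular}
\vspace{6pt}
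\caption{The $50$ octic fields $\Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$ over which all $52$ groups occur.}\label{table:fields}
\end{table}

Finally, fix one of these fields $k$ and $52$ surfaces over it realizing the groups. Let $N$ be the compositum of the fields of definition of their endomorphisms. An extension of $k$ that is totally ramified at a prime unramified in $N$ is linearly disjoint from $N$ over $k$, so base change to it preserves all the groups. There are infinitely many such extensions of each degree $n\geq2$. This completes the proof of Theorem~\ref{thm:degree}.\qed

\subsection{Principal polarizations}

\begin{proposition}\label{prop:bolza}
Let $A/k$ have a principal polarization $\lambda$ defined over $k$, and suppose that its group is $T$, $O$, $O_1$, $J(T)$, or $J(O)$. Then $A_\Qbar$ is the Jacobian of $y^2=x^5-x$, and $M=\Q(\sqrt{-2})$.
\end{proposition}

\begin{proof}
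Use $\lambda$ to construct $B$ in Lemma~\ref{lem:model}, and lift $\pi(\sigma)$ to $q_\sigma\in B^*$. For $\sigma\in G_{kM}$, the operator $q_\sigma^{-1}\sigma$ on $V_\ell(A)$ commutes with $\M_2(M)$, so it lies in $M\otimes\Q_\ell$. Hence, for $\sigma,\tau\in G_{kM}$, the commutator of $q_\sigma$ and $q_\tau$ acts as the commutator of $\sigma$ and $\tau$. It thus preserves every integral Tate module. Having reduced norm $1$, it is a genuine automorphism of $(A_\Qbar,\lambda)$. Since $T\subseteq G^+$, these commutators generate a group containing $Q=\{\pm1,\pm\qi,\pm\qj,\pm\qi\qj\}$.

If $(A_\Qbar,\lambda)$ were a polarized product, $G_k$ would permute its two projectors. As $T$ has no subgroup of index $2$, it would fix them. This is impossible, because the algebra fixed by $T$ is $M$. Thus $(A_\Qbar,\lambda)$ is the Jacobian of a genus $2$ curve $C$, and $Q\subseteq\Aut(C)$ by Torelli's theorem.

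The three involutions in $Q/\{\pm1\}\subset\mathrm{PGL}_2(\Qbar)$ lift to automorphisms of order $4$, so their fixed points are branch points of $C\to\mathbb P^1$. In a suitable coordinate these involutions are $x\mapsto-x$ and $x\mapsto\pm1/x$. Hence $C$ is $y^2=x^5-x$, whose Jacobian is isogenous to the square of a curve with CM by $\Q(\sqrt{-2})$ (see \cite{FS14}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
By Proposition~\ref{prop:bolza}, the groups $T$ and $O$ are missed if $\sqrt{-2}\notin k$, and $O_1$, $J(T)$, $J(O)$ are missed if $\sqrt{-2}\in k$. This proves the bound.

In \cite[\S4.2]{FG18}, the $45$ groups other than $T$, $O$, $C_1$, $C_2$, $C_3$, $D_2$, $D_3$ are realized over $k_0$ by Jacobians and by products of elliptic curves. Choose a prime $p\equiv11\pmod{12}$ unramified in the compositum of the fields of definition of their endomorphisms. Put $M=\Q(\sqrt{-p})$ and $k=k_0H_M$. As $H_M/\Q$ is Galois and $p$ is its only ramified prime, the $45$ groups persist over $k$.

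Let $E/k$ have CM by $\cO_M$. Twisting $E^2$ by a surjection of $G_k$ onto a finite group $S\subset\mathrm{GL}_2(\Z)$ gives a surface $A$ with $G=G^+\simeq S/(S\cap\{\pm1\})$. An $S$-invariant positive definite integral Gram matrix defines a polarization of $A$ over $k$.

For the identity matrix, take $S$ trivial, cyclic of order $4$, or dihedral of order $8$. This gives principally polarized surfaces with groups $C_1$, $C_2$, $D_2$. For the matrix $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$, take $S\simeq\Z/3\Z$ or $\mathrm S_3$. This gives $C_3$ and $D_3$, with a polarization whose kernel is isomorphic to $\cO_M/3\cO_M$ as an $\cO_M$-module. Since $3=\mathfrak p\bar{\mathfrak p}$ splits in $M$, the $\mathfrak p$-torsion of this kernel is a $k$-rational subgroup of order $3$. It is maximal isotropic, so the quotient by it is principally polarized over $k$. Hence $50$ groups occur.
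\end{proof}

\end{document}
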